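\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\bbR{\mathbb{R}}
\def\bbE{\mathbb{E}}
\def\bbP{\mathbb{P}}
\def\cK{\mathcal{K}}
\def\E{\mathcal{E}}
\def\o{\omega}
\def\s{\sigma}
\def\ball{B^n_2}
\def\polar{K^\circ}
\def\G{\tilde{G}}
\def\Cov{\operatorname{Cov}}
\def\pf{\noindent{\bf Proof.} }
\def\qed{\hfill$\Box$\vskip 2mm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}
\title{An elementary proof of the affine isoperimetric inequalities
for $L_p$ geominimal surface areas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Ye's affine isoperimetric inequality for the $L_p$
geominimal surface area, for every $p\neq -n$ and with all equality cases.
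The Blaschke-Santal\'o inequality, which carries the difficulty of the
theorem, is proved rather than quoted. We apply two Knothe maps to one Gaussian
vector, taking the coordinates in opposite orders, and then use
$t\geq 1+\log t$. The characterization of ellipsoids comes from the same
computation. Ye's Santal\'o style inequality and monotonicity theorem follow
in a few lines.
\end{abstract}

\section{Introduction and Overview of Results}

Which convex bodies of a given volume are extremal for an affine invariant?
The model answer is the Blaschke-Santal\'o inequality \cite{Santalo}: if $K$ or
its polar body $\polar$ has centroid at the origin, then the volume product
$M(K)=|K||\polar|$ is at most that of the Euclidean ball $\ball$. Equality
characterizes origin-symmetric ellipsoids, as Saint Raymond \cite{SR} showed for
symmetric bodies and Petty \cite{Petty1985} in general.

\vskip 2mm
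The geominimal surface area is an invariant closely tied to the volume product.
It is due to Petty \cite{Petty1974}, and its $L_p$ version $\G_p$ is due to
Lutwak \cite{Lutwak} for $p>1$ and to Ye \cite{Ye} for the remaining
$p\neq -n$. Our aim is a simple proof of the main theorem of \cite{Ye}.

\vskip 2mm\noindent{\bf Theorem \ref{main}} {\em Suppose that the centroid or
the Santal\'o point of the convex body $K\subset\bbR^n$ is the origin. Then
\begin{align*}
\frac{\G_p(K)}{\G_p(\ball)}&\leq
\min\bigg\{\Big(\frac{|K|}{|\ball|}\Big)^{\frac{n-p}{n+p}},
\Big(\frac{|\polar|}{|\ball|}\Big)^{\frac{p-n}{n+p}}\bigg\}
&&\text{for } p\geq 0,\\
\frac{\G_p(K)}{\G_p(\ball)}&\geq
\Big(\frac{|K|}{|\ball|}\Big)^{\frac{n-p}{n+p}}&&\text{for } -n<p<0,\\
\frac{\G_p(K)}{\G_p(\ball)}&\geq
\Big(\frac{|\polar|}{|\ball|}\Big)^{\frac{p-n}{n+p}}&&\text{for } p<-n.
\end{align*}
When $p\neq0$, the equality cases are exactly the origin-symmetric ellipsoids.
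When $p=0$, every such $K$ gives equality. For $p<-n$ one also has
$$\frac{\G_p(K)}{\G_p(\ball)}\geq c^{\frac{np}{n+p}}
\Big(\frac{|K|}{|\ball|}\Big)^{\frac{n-p}{n+p}},$$
where $c$ denotes the Bourgain-Milman constant \cite{BM}.}

\vskip 2mm
The proof in \cite{Ye} has three parts. It uses $K$ itself as a competitor in
the definition of $\G_p(K)$. It evaluates $\G_p$ on ellipsoids through $L_p$
affine surface areas and $p$-curvature images. Finally, it quotes the
Blaschke-Santal\'o inequality together with its equality case. We keep the first
part, which takes one line, and replace the second by a comparison of two power
means. The real work lies in the third part, and this is the part that we
simplify most.

\vskip 2mm
Several proofs of the Blaschke-Santal\'o inequality are available. Meyer and
Pajor \cite{MP} use Steiner symmetrization and the Brunn-Minkowski inequality.
Lehec's short proof \cite{Lehec2009} applies the Pr\'ekopa-Leindler inequality
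within an induction on a stronger statement about hyperplane partitions; it does
not treat equality. Courtade and Wang \cite{CW} have an entropic proof of a more
general inequality. The closest argument to ours is that of Courtade, Fathi and
Mikulincer \cite{CFM}. They prove Fathi's transport-entropy form \cite{Fathi} of
the inequality, with equality cases, by coupling a Brownian motion with its time
reversal. Their tools are Girsanov's theorem, martingale representation and the
Clark-Ocone formula. Lehec \cite{Lehec2025} later simplified this into a direct
stochastic proof.

\vskip 2mm
The proof below needs only one-variable calculus and Fubini's theorem. From one
Gaussian vector $Z$ we build random vectors $X$ and $Y$, attached to $K$ and
$\polar$, so that $X_i$ depends on $Z_1,\dots,Z_i$ and $Y_i$ depends on
$Z_i,\dots,Z_n$. Since $X_i$ and $Y_i$ share the single variable $Z_i$, a
one-dimensional covariance estimate gives
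$$n+\log\frac{M(K)}{M(\ball)}\leq\bbE\langle X,Y\rangle\leq n.$$
There is no symmetrization, Brunn-Minkowski type inequality, stochastic calculus
or approximation. Equality makes $X_1$ Gaussian, and this forces $K$ to be an
ellipsoid.

\vskip 2mm
Reversing the order of the coordinates is a finite-dimensional counterpart of
the time reversal in \cite{CFM}. The triangular maps are those of Knothe
\cite{Knothe} and Rosenblatt \cite{Rosenblatt}; for their use with a Gaussian
source see Talagrand \cite{Talagrand} and Rioul \cite{Rioul}. The covariance
formula is Hoeffding's \cite{Hoeffding}, and the passage from bodies to densities
is standard, see \cite{Lehec2009}. Tsuji \cite{Tsuji} gave a separate proof of
Fathi's inequality on the line. We know of no earlier proof that couples two
oppositely ordered Knothe maps.

\vskip 2mm
The last estimate of Theorem \ref{main} is stated in terms of the
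Bourgain-Milman constant. We use the defining property (\ref{BM}) of that
constant, which we do not reprove, for this estimate and for Theorem
\ref{santalo}(ii), and nowhere else.

\vskip 2mm
Section \ref{s2} fixes notation, and Section \ref{s3} expresses $\G_p$ through
power means. Section \ref{s4} contains the coupling, the Santal\'o style
inequality and Theorem \ref{main}. In Section \ref{s5} we recover the
monotonicity theorem of \cite{Ye} without cyclic inequalities, and remove the
centering assumption for $-n<p<1$.

\section{Background and Notation}\label{s2}

We refer to \cite{Schneider} for the textbook facts about convex bodies recalled
here. Let $\cK_0$ be the class of convex bodies in $\bbR^n$ having the origin as
an interior point. We write $K\in\cK_c$ if the centroid of $K$ is the origin,
and $K\in\cK_s$ if its Santal\'o point is the origin, that is, if
$\polar\in\cK_c$. Volume is denoted by $|\cdot|$, the Euclidean norm by
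$\|\cdot\|$, and spherical Lebesgue measure by $\s$. Put $\o_n=|\ball|$.

A body $K\in\cK_0$ has support function $h_K$, surface area measure
$S(K,\cdot)$, gauge $\|x\|_K=\min\{t\geq0:x\in tK\}$ and polar body
$\polar=\{y:h_K(y)\leq1\}$. One has $\langle x,y\rangle\leq\|x\|_K\|y\|_{\polar}$
and
$$|K|=\frac1n\int_{S^{n-1}}h_K\,dS(K,\cdot),\qquad
|\polar|=\frac1n\int_{S^{n-1}}h_K^{-n}\,d\s .$$
In particular, $d\nu_K=h_K\,dS(K,\cdot)/(n|K|)$ is a probability measure.

Let $\E$ be an origin-symmetric ellipsoid. Then $M(\E)=\o_n^2$ by linear
invariance of $M$, and
\begin{equation}\label{cone}
d\nu_\E=\frac{h_\E^{-n}\,d\s}{n|\E^\circ|}.
\end{equation}
Indeed, with $h=h_\E$, the density of $S(\E,\cdot)$ is
$\det(\nabla^2h|_{u^\perp})=h^{-n-1}\det\nabla^2(h^2/2)$. The last determinant
is constant because $h^2$ is a quadratic form. So the two probability measures
in (\ref{cone}) are proportional, hence equal.

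The Bourgain-Milman constant \cite{BM} is a universal $c>0$ such that
\begin{equation}\label{BM}
M(K)\geq c^n\o_n^2\qquad\text{for all }K\in\cK_c\cup\cK_s.
\end{equation}

Finally, $\varphi$ and $\Phi$ are the density and the distribution function of
a standard Gaussian variable, and $Z=(Z_1,\dots,Z_n)$ is a vector of independent
standard Gaussian variables.

\section{$L_p$ geominimal surface area and power means}\label{s3}

For $K,Q\in\cK_0$ and $p\in\bbR$, let
$V_p(K,Q)=\frac1n\int_{S^{n-1}}h_Q^p\,h_K^{1-p}\,dS(K,\cdot)$.

\begin{definition}[\cite{Ye}]
For $K\in\cK_0$, the number $\G_p(K)$ is the infimum (if $p\geq0$) or the
supremum (if $-n\neq p<0$) over $Q\in\cK_0$ of
\begin{equation}\label{def}
n\,V_p(K,Q)^{\frac n{n+p}}\,|Q^\circ|^{\frac p{n+p}}.
\end{equation}
\end{definition}

Thus $\G_0(K)=n|K|$. The supremum may be infinite, and we use the usual
conventions for powers of $0$ and $\infty$. For $p\neq0$ put
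$$m_p(K,Q)=\bigg(\int_{S^{n-1}}\Big(\frac{h_Q}{h_K}\Big)^p d\nu_K\bigg)^{1/p},
\qquad R_p(K,Q)=m_p(K,Q)^n\,\frac{|Q^\circ|}{|\polar|}.$$
By Jensen's inequality, $m_p(K,Q)$ is nondecreasing in $p$. It is strictly
increasing unless $h_Q/h_K$ is constant $\nu_K$-almost everywhere. Let
$$\Gamma_p(K)=\inf_{Q\in\cK_0}R_p(K,Q)\ \ (p>-n),\qquad
\Gamma_p(K)=\sup_{Q\in\cK_0}R_p(K,Q)\ \ (p<-n).$$
Since $V_p(K,Q)=|K|\,m_p(K,Q)^p$, the quantity (\ref{def}) is
$n|K|^{\frac n{n+p}}(|\polar|R_p(K,Q))^{\frac p{n+p}}$. The exponent
$\frac p{n+p}$ is negative exactly when $-n<p<0$. Hence, for all $p\neq0,-n$,
\begin{equation}\label{factor}
\G_p(K)=n\,|K|^{\frac n{n+p}}\big(|\polar|\,\Gamma_p(K)\big)^{\frac p{n+p}}.
\end{equation}

\begin{proposition}\label{test}
Let $K\in\cK_0$ and $p\neq0,-n$.\\
(i). $\Gamma_p(K)\leq1$ if $p>-n$, and $\Gamma_p(K)\geq1$ if $p<-n$.\\
(ii). $\Gamma_p(\E)=1$ for every origin-symmetric ellipsoid $\E$. In particular,
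$\G_p(\ball)=n\o_n$.
\end{proposition}

\pf (i). We have $R_p(K,K)=1$.

\noindent(ii). By (\ref{cone}), $m_{-n}(\E,Q)^{-n}=|Q^\circ|/|\E^\circ|$.
Therefore $R_p(\E,Q)=\big(m_p(\E,Q)/m_{-n}(\E,Q)\big)^n$, which is at least $1$
for $p>-n$ and at most $1$ for $p<-n$. Combine this with (i). \qed

\section{Affine isoperimetric and Santal\'o style inequalities}\label{s4}

We begin with the one-dimensional estimate. It is the only step in which a
sharp constant has to be found.

\begin{lemma}\label{cov}
Let $\xi$ be a standard Gaussian variable, and let $f,g\in C^1(\bbR)$ have
positive derivatives. Assume that $f(\xi),g(\xi)$ are square integrable and that
$\log f'(\xi),\log g'(\xi)$ are integrable. Then
$$\Cov\big(f(\xi),g(\xi)\big)\geq1+\bbE\log f'(\xi)+\bbE\log g'(\xi).$$
If equality holds, then $f$ is affine.
\end{lemma}

\pf Let $\eta$ be an independent copy of $\xi$, and put
$$\kappa(s,t)=\bbP(\eta<s<\xi,\ \eta<t<\xi)>0.$$
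Writing each increment as the integral of a derivative gives Hoeffding's formula
\begin{align*}
\Cov\big(f(\xi),g(\xi)\big)
&=\bbE\big[\mathbf 1_{\{\eta<\xi\}}(f(\xi)-f(\eta))(g(\xi)-g(\eta))\big]\\
&=\iint f'(s)g'(t)\,\kappa(s,t)\,ds\,dt .
\end{align*}
The symmetric kernel $\kappa$ is a probability density with both marginals equal
to $\varphi$, because
$$\int\kappa(s,t)\,dt=\bbE\big[(\xi-\eta)\mathbf 1_{\{\eta<s<\xi\}}\big]
=\varphi(s)\Phi(s)+\varphi(s)(1-\Phi(s))=\varphi(s).$$
Now integrate $f'(s)g'(t)\geq1+\log f'(s)+\log g'(t)$ against $\kappa$. In the
case of equality, continuity gives $f'(s)g'(t)=1$ for all $s,t$, so $f'$ is
constant. \qed

To each $K\in\cK_0$ we attach the function
$$w_K(x)=\frac{\o_n}{(2\pi)^{n/2}|K|}\,e^{-\|x\|_K^2/2}.$$
As $|\{x:\|x\|_K\leq t\}|=t^n|K|$, the image of the measure $w_K\,dx$ under
$\|\cdot\|_K$ is the same for all $K$. Comparison with $K=\ball$ shows that
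$w_K$ is a probability density and that
\begin{equation}\label{moment}
\int\|x\|_K^2\,w_K(x)\,dx=\bbE\|Z\|^2=n.
\end{equation}
If $K\in\cK_c$, then $w_K$ has mean zero, since
$$\int x\,e^{-\|x\|_K^2/2}\,dx
=\int_0^\infty te^{-t^2/2}\Big(\int_{tK}x\,dx\Big)dt=0.$$

The next lemma recalls the Knothe map. Only the derivative of the $i$-th
component in the $i$-th variable is needed, so no regularity of $K$ is required.

\begin{lemma}\label{knothe}
Let $K\in\cK_0$. There are Borel functions $T_i(z_1,\dots,z_i)$, $1\leq i\leq n$,
of class $C^1$ in $z_i$ with $\partial_iT_i>0$, such that the vector $X$ with
coordinates $X_i=T_i(Z_1,\dots,Z_i)$ has density $w_K$. Each
$\log\partial_iT_i(Z)$ is integrable, and
$$\sum_{i=1}^n\bbE\log\partial_iT_i(Z)=\log\frac{|K|}{\o_n}.$$
\end{lemma}

\pf Let $w_i$ be the marginal density of the first $i$ coordinates under $w_K$,
with $w_0=1$. The gauge of $K$ lies between two positive multiples of the
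Euclidean norm. Hence $w_i$ is positive and continuous, and
$|\log w_i(x)|\leq C(1+\|x\|^2)$ for some $C=C(K)$. Define $T_1,\dots,T_n$
successively by
$$\int_{-\infty}^{T_i}
\frac{w_i(T_1,\dots,T_{i-1},s)}{w_{i-1}(T_1,\dots,T_{i-1})}\,ds=\Phi(z_i).$$
The integrand is a positive continuous probability density in $s$, so $T_i$ is
well defined, Borel, and $C^1$ in $z_i$. Since $\Phi(Z_i)$ is uniform on $(0,1)$
and independent of $Z_1,\dots,Z_{i-1}$, this integrand is the conditional density
of $X_i$ given those variables. Thus $X$ has density $w_K$.

Differentiating in $z_i$ gives
$$\partial_iT_i(Z)=\varphi(Z_i)\,
\frac{w_{i-1}(X_1,\dots,X_{i-1})}{w_i(X_1,\dots,X_i)}.$$
This is positive, and its logarithm is integrable by the bound on $\log w_i$.
The product over $i$ telescopes, so
$$\sum_{i=1}^n\log\partial_iT_i(Z)
=\log\frac{\varphi(Z_1)\cdots\varphi(Z_n)}{w_K(X)}
=\log\frac{|K|}{\o_n}+\frac{\|X\|_K^2-\|Z\|^2}{2}.$$
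The last term has mean zero by (\ref{moment}). \qed

\begin{proposition}[Blaschke-Santal\'o inequality]\label{BS}
If $K\in\cK_c\cup\cK_s$, then $M(K)\leq\o_n^2$. Equality holds exactly when $K$
is an origin-symmetric ellipsoid.
\end{proposition}

\pf Fix an orthonormal basis. Apply Lemma \ref{knothe} to $K$, and apply it to
$\polar$ with the coordinates listed in reverse order, using the same $Z$ both
times. We obtain $X$ with density $w_K$ and $Y$ with density $w_{\polar}$, where
$$X_i=T_i(Z_1,\dots,Z_i),\qquad Y_i=U_i(Z_i,\dots,Z_n).$$
By the hypothesis on $K$, either $\bbE X=0$ or $\bbE Y=0$.

Let $\bbE_i$ and $\Cov_i$ denote expectation and covariance in $Z_i$ alone, the
other coordinates being fixed. Then $\bbE_iX_i$ is a function of
$Z_1,\dots,Z_{i-1}$, while $\bbE_iY_i$ is a function of $Z_{i+1},\dots,Z_n$.
They are therefore independent, and
$\bbE[\bbE_iX_i\cdot\bbE_iY_i]=\bbE X_i\,\bbE Y_i=0$. By Fubini's theorem, Lemma
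\ref{cov} applies in the variable $Z_i$ for almost every value of the other
coordinates. Consequently,
\begin{equation}\label{key}
\bbE[X_iY_i]=\bbE\Cov_i(X_i,Y_i)
\geq1+\bbE\log\partial_iT_i(Z)+\bbE\log\partial_iU_i(Z).
\end{equation}
Summing over $i$, and using Lemma \ref{knothe} and (\ref{moment}), we get
$$n+\log\frac{|K||\polar|}{\o_n^2}\leq\bbE\langle X,Y\rangle
\leq\frac{\bbE\|X\|_K^2+\bbE\|Y\|_{\polar}^2}{2}=n.$$
This proves the inequality.

Suppose that $M(K)=\o_n^2$. Then (\ref{key}) is an equality for every $i$. For
$i=1$, this means that Lemma \ref{cov} holds with equality for $f=T_1$ and
$g=U_1(\cdot,z_2,\dots,z_n)$, for almost every $(z_2,\dots,z_n)$. So $T_1$ is
affine and $X_1=T_1(Z_1)$ is Gaussian. The basis was arbitrary and $w_K$ does not
depend on it. Hence every one-dimensional marginal of $w_K$ is Gaussian, and the
continuous density $w_K$ is itself Gaussian. Its maximum is at the origin, so
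$\|x\|_K^2$ is a positive definite quadratic form, and $K$ is an origin-symmetric
ellipsoid. The converse was noted in Section \ref{s2}. \qed

To pass to $\G_p$, write
$$v=\frac{|K|}{\o_n},\qquad v_\circ=\frac{|\polar|}{\o_n},\qquad
\mu=vv_\circ,\qquad A_p(K)=v^{\frac n{n+p}}\,v_\circ^{\frac p{n+p}}.$$
Formula (\ref{factor}) and Proposition \ref{test} give
\begin{equation}\label{compare}
\frac{\G_p(K)}{\G_p(\ball)}\leq A_p(K)\ \ (p\geq0),\qquad
\frac{\G_p(K)}{\G_p(\ball)}\geq A_p(K)\ \ (-n\neq p<0),
\end{equation}
with equality if $p=0$ or if $K$ is an origin-symmetric ellipsoid.

\begin{theorem}\label{santalo}
Let $K\in\cK_c\cup\cK_s$.\\
(i). If $p\geq0$, then $\G_p(K)\G_p(\polar)\leq\G_p(\ball)^2$, and the equality
cases are exactly the origin-symmetric ellipsoids.\\
(ii). If $-n\neq p<0$, then $\G_p(K)\G_p(\polar)\geq c^n\,\G_p(\ball)^2$.
\end{theorem}

\pf Multiply (\ref{compare}) for $K$ and for $\polar$, and note that
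$A_p(K)A_p(\polar)=\mu$. Then use Proposition \ref{BS} for (i) and (\ref{BM})
for (ii). \qed

\begin{theorem}\label{main}
Let $K\in\cK_c\cup\cK_s$.\\
(i). If $p\geq0$, then
$\G_p(K)/\G_p(\ball)\leq\min\big\{v^{\frac{n-p}{n+p}},\,
v_\circ^{\frac{p-n}{n+p}}\big\}$.\\
(ii). If $-n<p<0$, then $\G_p(K)/\G_p(\ball)\geq v^{\frac{n-p}{n+p}}$.\\
(iii). If $p<-n$, then $\G_p(K)/\G_p(\ball)\geq v_\circ^{\frac{p-n}{n+p}}$.\\
For $p\neq0$, the equality cases in (i)--(iii) are exactly the origin-symmetric
ellipsoids, and for $p=0$ equality always holds. Moreover, if $p<-n$, then
\begin{equation}\label{last}
\G_p(K)/\G_p(\ball)\geq c^{\frac{np}{n+p}}\,v^{\frac{n-p}{n+p}}.
\end{equation}
\end{theorem}

\pf By Proposition \ref{BS}, $\mu\leq1$. For $p=0$, both sides of (i) equal
$v=\min\{v,1/v_\circ\}$. For $p\neq0$ we combine (\ref{compare}) with
\begin{equation}\label{two}
A_p(K)=v^{\frac{n-p}{n+p}}\,\mu^{\frac p{n+p}}
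=v_\circ^{\frac{p-n}{n+p}}\,\mu^{\frac n{n+p}}.
\end{equation}
If $p>0$, both exponents of $\mu$ are positive, which gives (i). If $-n<p<0$,
the first is negative, which gives (ii). If $p<-n$, the second is negative, which
gives (iii). When $K$ is not an origin-symmetric ellipsoid, $\mu<1$ and these
inequalities are strict. When it is one, $\mu=1$ and (\ref{compare}) is an
equality. Finally, for $p<-n$ the first exponent in (\ref{two}) is positive, so
$\mu\geq c^n$ gives (\ref{last}). \qed

\noindent{\bf Remark.} The appeal to (\ref{BM}) in the last sentence is
unavoidable, because (\ref{last}) implies (\ref{BM}) with the same $c$. Indeed,
let $K\in\cK_c$ have a positive continuous curvature function. Then
$d\nu_K\geq\delta\,h_K^{-n}d\s/(n|\polar|)$ for some $\delta>0$, and the argument
for Proposition \ref{test}(ii) gives $1\leq\Gamma_p(K)\leq\delta^{n/p}$ for
$p<-n$. As $p\to-\infty$, (\ref{factor}) yields $\G_p(K)\to n|\polar|$, and
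(\ref{last}) becomes $\mu\geq c^n$. Approximation and polarity cover the rest of
$\cK_c\cup\cK_s$.

\section{Monotonicity of $\G_p(\cdot)$}\label{s5}

In \cite{Ye} the following theorem is deduced from a family of cyclic
inequalities. It can also be read directly from (\ref{factor}).

\begin{theorem}\label{monotone}
Let $K\in\cK_0$, let $p,q\neq0$, and put
$F(p)=\big(\G_p(K)/(n|K|)\big)^{\frac{n+p}p}$.\\
(i). If $-n<q<p$ or $q<p<-n$, then $F(q)\leq F(p)$.\\
(ii). If $q<-n<p$, then $F(q)\geq F(p)$.
\end{theorem}

\pf By (\ref{factor}), $F(p)=\Gamma_p(K)\,|\polar|/|K|$. For (i), take the
infimum or the supremum over $Q$ in $R_q(K,Q)\leq R_p(K,Q)$. Part (ii) is
Proposition \ref{test}(i). \qed

A different choice of $Q$ gives the stronger form of Theorem \ref{main} found
in \cite{Ye}.

\begin{corollary}
For $p\in(-n,0)\cup(0,1)$ and every $K\in\cK_0$,
$$\frac{\G_p(K)}{\G_p(\ball)}\leq v^{\frac{n-p}{n+p}}\ \ (0<p<1),\qquad
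\frac{\G_p(K)}{\G_p(\ball)}\geq v^{\frac{n-p}{n+p}}\ \ (-n<p<0).$$
The equality cases are exactly the origin-symmetric ellipsoids.
\end{corollary}

\pf Let $z$ be the centroid of $K$, and take $Q=K-z\in\cK_c$. Since
$S(Q,\cdot)=S(K,\cdot)$, we have $m_1(K,Q)=1$, and hence $m_p(K,Q)\leq1$.
Equality here requires $h_Q=h_K$, that is $\langle z,u\rangle=0$, for
$S(K,\cdot)$-almost every $u$. This forces $z=0$, as a surface area measure is
not concentrated on a great subsphere. By Proposition \ref{BS},
$$|\polar|\,\Gamma_p(K)\leq m_p(K,Q)^n\,|Q^\circ|\leq\frac{\o_n^2}{|K|},$$
and the second inequality is strict unless $K$ is an origin-symmetric ellipsoid.
Insert this in (\ref{factor}). Origin-symmetric ellipsoids give equality by
Theorem \ref{main}. \qed

\begin{thebibliography}{99}
\small

\bibitem{BM} J. Bourgain and V. D. Milman, {\em New volume ratio properties for
convex symmetric bodies in $\bbR^n$}, Invent. Math. 88 (1987), 319--340.

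\bibitem{CFM} T. A. Courtade, M. Fathi and D. Mikulincer, {\em Stochastic proof
of the sharp symmetrized Talagrand inequality}, arXiv:2407.09465.

\bibitem{CW} T. A. Courtade and E. Wang, {\em Generalized
Blaschke-Santal\'o-type inequalities, without symmetry restrictions},
arXiv:2509.08998.

\bibitem{Fathi} M. Fathi, {\em A sharp symmetrized form of Talagrand's
transport-entropy inequality for the Gaussian measure}, arXiv:1806.06389.

\bibitem{Hoeffding} W. Hoeffding, {\em Ma{\ss}stabinvariante
Korrelationstheorie}, Schr. Math. Inst. Univ. Berlin 5 (1940), 181--233.

\bibitem{Knothe} H. Knothe, {\em Contributions to the theory of convex bodies},
Michigan Math. J. 4 (1957), 39--52.

\bibitem{Lehec2009} J. Lehec, {\em A direct proof of the functional Santal\'o
inequality}, C. R. Math. Acad. Sci. Paris 347 (2009), 55--58.

\bibitem{Lehec2025} J. Lehec, {\em On the stochastic proof of the
Blaschke-Santal\'o inequality}, arXiv:2512.08454.

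\bibitem{Lutwak} E. Lutwak, {\em The Brunn-Minkowski-Firey theory II. Affine and
geominimal surface areas}, Adv. Math. 118 (1996), 244--294.

\bibitem{MP} M. Meyer and A. Pajor, {\em On the Blaschke-Santal\'o inequality},
Arch. Math. (Basel) 55 (1990), 82--93.

\bibitem{Petty1974} C. M. Petty, {\em Geominimal surface area}, Geom. Dedicata 3
(1974), 77--97.

\bibitem{Petty1985} C. M. Petty, {\em Affine isoperimetric problems}, Ann. New
York Acad. Sci. 440 (1985), 113--127.

\bibitem{Rioul} O. Rioul, {\em Yet another proof of the entropy power
inequality}, arXiv:1606.05969.

\bibitem{Rosenblatt} M. Rosenblatt, {\em Remarks on a multivariate
transformation}, Ann. Math. Statist. 23 (1952), 470--472.

\bibitem{SR} J. Saint Raymond, {\em Sur le volume des corps convexes
sym\'etriques}, S\'eminaire d'Initiation \`a l'Analyse 1980/81, Exp. 11,
Univ. Paris VI, 1981.

\bibitem{Santalo} L. A. Santal\'o, {\em Un invariante af\'{\i}n para los cuerpos
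convexos del espacio de $n$ dimensiones}, Portugal. Math. 8 (1949), 155--161.

\bibitem{Schneider} R. Schneider, {\em Convex Bodies: The Brunn-Minkowski
Theory}, 2nd ed., Cambridge University Press, 2014.

\bibitem{Talagrand} M. Talagrand, {\em Transportation cost for Gaussian and other
product measures}, Geom. Funct. Anal. 6 (1996), 587--600.

\bibitem{Tsuji} H. Tsuji, {\em Symmetrized Talagrand inequalities on Euclidean
spaces}, arXiv:2004.12295.

\bibitem{Ye} D. Ye, {\em $L_p$ geominimal surface areas and their inequalities},
arXiv:1308.4196.

\end{thebibliography}
\end{document}
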